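\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[A short proof of the coexistence-segregation dichotomy]
{A short proof of the coexistence-segregation dichotomy
for the stationary SKT model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper revisits the Dirichlet problem for the stationary SKT
competition model with a common cross-diffusion coefficient $\alpha$.
Inoue, Kuto and Sato proved that, as $\alpha\to\infty$, positive
solutions tend either to {\it small coexistence} or to
{\it complete segregation}. We give a short direct proof of their
theorem under the same hypotheses. Its main step is one comparison
with the torsion function, evaluated at the maximum points of the
two densities. The proof gives a gap in the amplitudes of positive
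solutions, and a short supplement treats the resonant growth rates
excluded from the original theorem.
\end{abstract}

\keywords{cross-diffusion, competition model, limiting systems,
maximum principle, torsion function}
\maketitle

\section{Introduction}
The subject of this paper is the stationary competition system
\begin{equation}\label{SKT}
\begin{cases}
\Delta[\,(1+\alpha v)u\,]+u(\lambda m(x)-b_1u-c_1v)=0
\quad&\mbox{in}\ \Omega,\\
\Delta[\,(1+\alpha u)v\,]+v(\lambda m(x)-b_2u-c_2v)=0
\quad&\mbox{in}\ \Omega,\\
u=v=0\quad&\mbox{on}\ \partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb{R}^N$ is a smooth bounded domain
(a bounded interval when $N=1$), the constants
$\alpha,\lambda,b_i,c_i$ are positive, and $m\in L^\infty(\Omega)$
satisfies $m\ge0$ and $m\not\equiv0$. The unknowns are the densities
of two species which share the resource $\lambda m(x)$. The
cross-diffusion term $\alpha\Delta(uv)$ makes each species avoid the
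other. It was introduced by Shigesada, Kawasaki and Teramoto
\cite{SKT}, whence the name {\it SKT model}.

Lou and Ni \cite{LN} found the limiting systems of the Neumann
problem when one cross-diffusion coefficient diverges, and Kuto and
Yamada \cite{KY} treated the Dirichlet counterpart. The {\it full
cross-diffusion limit}, in which both coefficients diverge, was
studied under Neumann conditions by Kuto \cite{Ku}. For \eqref{SKT},
Inoue, Kuto and Sato \cite[Theorem 2.1]{IKS} showed that, unless
$\lambda$ is an eigenvalue of
\begin{equation}\label{ev}
-\Delta\phi=\lambda m(x)\phi\ \ \mbox{in}\ \Omega,\qquad
\phi=0\ \ \mbox{on}\ \partial\Omega,
\end{equation}
positive solutions have only two possible behaviors as
$\alpha\to\infty$:
\begin{enumerate}[(I)]
\item ({\it small coexistence}) $\alpha u$ and $\alpha v$ approach
the same positive function;
\item ({\it complete segregation}) $u$ and $v$ approach the positive
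and negative parts of a sign-changing function.
\end{enumerate}
This dichotomy is the starting point of the bifurcation analysis in
the rest of \cite{IKS} and of the stability analysis in \cite{KS}.
We do not revisit those topics.

Our aim is to simplify the proof of the dichotomy. The only earlier
proof known to us is that of \cite[Section 3]{IKS}. After a uniform
bound and a compactness lemma, it uses four arguments by
contradiction, each with its own normalized sequence. They show in
turn that neither species can vanish alone, that vanishing species
have comparable sizes, that these sizes are $O(1/\alpha)$, and that
the rescaled limit is not zero. The first of them invokes the
classification of solutions of the diffusive logistic equation.

We replace these four arguments by direct inequalities. Let $e$ be
the torsion function of $\Omega$. The maximum principle gives
$$
(1+\alpha v)u\le\lambda\|m\|_\infty\|u\|_\infty\,e ,
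$$
and at a maximum point of $u$ the factor $u$ cancels. Hence this
point stays away from $\partial\Omega$, and $v=O(1/\alpha)$ there.
The same holds with $u$ and $v$ exchanged. It follows at once that
every limit of $u-v$ has an interior zero, and that $\|u-v\|_\infty$
differs from $M=\max\{\|u\|_\infty,\|v\|_\infty\}$ by $O(1/\alpha)$.
Inverting $\Delta+\lambda m$ then gives
$$
M\le KM^2+A/\alpha\qquad\mbox{and}\qquad 1\le K\alpha M
$$
with constants $K$ and $A$. These two inequalities separate (I)
from (II).

Several ingredients are borrowed. The unknowns $u-v$ and
$(1+\alpha v)u$, the uniform bound \eqref{bound} and the routine
passages to the limit come from \cite{IKS}; see also \cite{Ku}.
Subtracting the equations to reach a sign-changing limit is
familiar from the work of Dancer and Du \cite{DD} on strong
competition. A bound $(1+\alpha v)u\le C\|u\|_\infty$, without the
factor $e$, occurs in the proof of \cite[Lemma 3.5]{IKS}. Maximum
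points of $u$ and $v$ are used in \cite{Ku} to bound solutions of the
Neumann problem. For eigenfunctions, comparison with $e$ is the
landscape inequality of Filoche and Mayboroda \cite{FM}, and the
distance of maximum points from the boundary is studied in \cite{RS}.
What we add is the use of this comparison to control each species at
the maximum point of its competitor, and the resulting direct proof.

The paper is arranged as follows. Section 2 contains the statements.
Section 3 contains the whole proof of the dichotomy. Section 4, which
is not needed for that proof, deals with the case where $\lambda$ is
an eigenvalue.

We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$,
$w_\pm:=\max\{\pm w,0\}$, and $0<\lambda_1<\lambda_2<\cdots$ for the
distinct eigenvalues of \eqref{ev}. We put
$$
X:=\bigcap_{1<p<\infty}
\bigl(W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)\bigr).
$$
Convergence in $X$ means convergence in every $W^{2,p}(\Omega)$ with
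$p<\infty$, and so implies convergence in $C^1(\overline\Omega)$.
As in \cite{IKS}, a {\it positive solution} is a solution
$(u,v)\in X\times X$ with $u,v>0$ in $\Omega$.

\section{Main results}
We first state the dichotomy \cite[Theorem 2.1]{IKS}. The convergence
in (i) is stated there in $C^1(\overline\Omega)^2$. We prove it in
the stronger $W^{2,p}$ form quoted in \cite{KS}.

\begin{thm}\label{main}
Let $\lambda\in(\lambda_1,\infty)\setminus\{\lambda_2,\lambda_3,\dots\}$.
Let $\alpha_n\to\infty$, and let $(u_n,v_n)$ be a positive solution
of \eqref{SKT} with $\alpha=\alpha_n$. Then one of the following
holds along a subsequence.
\begin{enumerate}[{\rm(i)}]
\item $(\alpha_nu_n,\alpha_nv_n)\to(U,U)$ in $X\times X$, where
$U\in X$ is positive in $\Omega$ and solves
\begin{equation}\label{LS1}
\Delta[\,(1+U)U\,]+\lambda m(x)U=0\ \ \mbox{in}\ \Omega,\qquad
U=0\ \ \mbox{on}\ \partial\Omega.
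\end{equation}
\item $(u_n,v_n)\to(w_+,w_-)$ uniformly in $\overline\Omega$, where
$w\in X$ changes sign and solves
\begin{equation}\label{LS2}
\Delta w+\lambda m(x)w-b_1w_+^2+c_2w_-^2=0\ \ \mbox{in}\ \Omega,\qquad
w=0\ \ \mbox{on}\ \partial\Omega.
\end{equation}
\end{enumerate}
\end{thm}

The two cases are separated by the next result, which concerns a
single solution rather than a sequence.

\begin{thm}\label{gap}
Let $\lambda$ be as in Theorem \ref{main}. There are constants
$A,K>0$, independent of $\alpha$, with the following property.
If $\alpha\ge1$, $(u,v)$ is a positive solution of \eqref{SKT} and
$M:=\max\{\|u\|_\infty,\|v\|_\infty\}$, then
$\|u-v\|_\infty\le KM^2$, and
$$
\frac{1}{K\alpha}\le M\le\frac{2A}{\alpha}
\qquad\mbox{or}\qquad M\ge\frac1{2K}.
$$
\end{thm}

The last result covers the values $\lambda>\lambda_1$ omitted above.

\begin{thm}\label{res}
If $\lambda=\lambda_j$ with $j\ge2$, then Theorem \ref{main} remains
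true with {\rm(i)} replaced by the following:
$(\alpha_nu_n,\alpha_nv_n)\to(U,V)$ in $X\times X$, where $U$ and $V$
are positive in $\Omega$ and solve
\begin{equation}\label{UV}
-\Delta[\,(1+V)U\,]=\lambda m(x)U,\qquad
-\Delta[\,(1+U)V\,]=\lambda m(x)V\quad\mbox{in}\ \Omega.
\end{equation}
If $m$ is constant or $b_1+c_1=b_2+c_2$, then $U=V$. In these two
cases, Theorem \ref{main} therefore holds for every
$\lambda>\lambda_1$.
\end{thm}

\section{Full cross-diffusion limit}
Set $L:=\Delta+\lambda m(x)$, and let $e\in X$ solve $-\Delta e=1$.
We use only the following textbook facts on linear equations.
\begin{enumerate}[(E1)]
\item If $\phi\in X$ and $-\Delta\phi\le k$ for a constant $k$, then
$\phi\le ke$. If $\phi\in X$, $\phi\ge0$ and $-\Delta\phi+k\phi\ge0$
for a constant $k\ge0$, then $\phi>0$ in $\Omega$ or $\phi\equiv0$.
\item If $\phi_n\in X$ and $\|\Delta\phi_n\|_\infty$ is bounded, then
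a subsequence of $\{\phi_n\}$ converges in $C^1(\overline\Omega)$.
If $\Delta\phi_n$ converges in $L^\infty(\Omega)$, then $\phi_n$
converges in $X$.
\item If $\lambda$ is not an eigenvalue of \eqref{ev}, then there is
$C>0$ such that $\|\phi\|_\infty\le C\|L\phi\|_\infty$ for all
$\phi\in X$.
\end{enumerate}
Here (E1) consists of the weak and strong maximum principles
\cite[Theorems 8.1 and 8.19]{GT}. Fact (E2) follows from the
$W^{2,p}$ theory \cite[Theorem 9.15 and Lemma 9.17]{GT} and the
compact embedding $W^{2,p}(\Omega)\subset C^1(\overline\Omega)$ for
$p>N$. Fact (E3) follows from these and the Fredholm alternative.

\subsection{A priori estimates}
For a positive solution $(u,v)$ of \eqref{SKT}, we put
$$
w:=u-v,\qquad z:=(1+\alpha v)u,\qquad
M:=\max\{\|u\|_\infty,\|v\|_\infty\}.
$$
The difference of the two equations in \eqref{SKT}, and the first
equation itself, can be written as
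\begin{align}
Lw&=Q(u,v):=u(b_1u+c_1v)-v(b_2u+c_2v),\label{weq}\\
Lz&=u\,(\lambda m(x)\alpha v+b_1u+c_1v).\label{zeq}
\end{align}
We also define
$$
a:=\lambda\|m\|_\infty,\qquad A:=a\|e\|_\infty,\qquad
D:=\{\,x\in\overline\Omega\,:\,ae(x)\ge1\,\}.
$$
These do not depend on $\alpha$. Since $e=0$ on $\partial\Omega$,
the set $D$ is a compact subset of $\Omega$.

\begin{lem}\label{key}
For all $\lambda,\alpha>0$, every positive solution of \eqref{SKT}
satisfies
\begin{alignat}{2}
(1+\alpha v)u&\le\frac{aA}{4b_1},&\qquad
(1+\alpha u)v&\le\frac{aA}{4c_2},\label{bound}\\
(1+\alpha v)u&\le a\|u\|_\infty\,e,&\qquad
(1+\alpha u)v&\le a\|v\|_\infty\,e\label{torsion}
\end{alignat}
in $\Omega$. Moreover, there are points $x,y\in D$ such that
\begin{equation}\label{points}
w(x)\ge\|u\|_\infty-\frac A\alpha,\qquad
-w(y)\ge\|v\|_\infty-\frac A\alpha.
\end{equation}
In particular,
\begin{equation}\label{Mw}
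M-\frac A\alpha\le\|w\|_\infty\le M.
\end{equation}
\end{lem}

\begin{proof}
We have $-\Delta z\le u(a-b_1u)$, and the right-hand side is at most
$a^2/(4b_1)$ and at most $a\|u\|_\infty$. So (E1) gives the first
inequalities in \eqref{bound} and \eqref{torsion}. Let $x$ be a
maximum point of $u$. Dividing \eqref{torsion} at $x$ by
$u(x)=\|u\|_\infty$, we obtain
$$
1+\alpha v(x)\le ae(x)\le A.
$$
Thus $x\in D$ and $v(x)\le A/\alpha$, which is the first inequality
in \eqref{points}. The assertions for $v$ follow in the same way.
Finally, \eqref{Mw} follows from \eqref{points} and
$|w|\le\max\{u,v\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Apply (E3) to \eqref{weq} and \eqref{zeq}. Since $\alpha\ge1$ and
$0\le u\le z$, there is $K>0$, independent of $\alpha$ and $(u,v)$,
such that
$$
\|w\|_\infty\le KM^2,\qquad
\|u\|_\infty\le\|z\|_\infty\le K\alpha M\|u\|_\infty.
$$
The second estimate gives $M\ge1/(K\alpha)$. The first and \eqref{Mw}
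give $M\le KM^2+A/\alpha$. Hence $M\le2A/\alpha$ whenever
$KM\le1/2$.
\end{proof}

\subsection{Compactness of positive solutions}
It remains to pass to the limit on each side of the gap. Let
$(u_n,v_n)$ be positive solutions with $\alpha=\alpha_n\to\infty$,
and define $w_n$, $z_n$ and $M_n$ as above. The next two lemmas hold
for every $\lambda>0$.

\begin{lem}\label{large}
If $\inf_nM_n>0$, then a subsequence satisfies {\rm(ii)} of Theorem
\ref{main}.
\end{lem}

\begin{proof}
By \eqref{bound}, $M_n$ is bounded and $u_nv_n\to0$ uniformly.
By \eqref{weq} and (E2), we may assume that $w_n$ converges in
$C^1(\overline\Omega)$ to some $w$. Since
\begin{equation}\label{min}
0\le u_n-(w_n)_+=v_n-(w_n)_-=\min\{u_n,v_n\}\le\sqrt{u_nv_n},
\end{equation}
we have $(u_n,v_n)\to(w_+,w_-)$ uniformly. Then \eqref{weq} and (E2)
give $w\in X$ and $Lw=Q(w_+,w_-)$, which is \eqref{LS2}.
By \eqref{Mw}, $w\not\equiv0$.

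We may also assume that the points $x_n,y_n\in D$ of Lemma \ref{key}
converge to $x^*,y^*\in D\subset\Omega$. Then \eqref{points} gives
$w(x^*)\ge0\ge w(y^*)$. If $w$ were nonnegative, we would have
$w(y^*)=0$ and $-\Delta w+b_1\|w\|_\infty w\ge0$, so $w\equiv0$ by
(E1). The same argument with $-w$, $x^*$ and $c_2$ excludes $w\le0$.
Therefore $w$ changes sign.
\end{proof}

\begin{lem}\label{small}
If $\alpha_nM_n$ is bounded, then a subsequence of
$(U_n,V_n):=(\alpha_nu_n,\alpha_nv_n)$ converges in $X\times X$ to a
solution $(U,V)$ of \eqref{UV}. Each of $U$ and $V$ is either
positive in $\Omega$ or identically zero.
\end{lem}

\begin{proof}
The functions $W_n:=U_n-V_n$ and $Z_n:=(1+V_n)U_n$ satisfy
\begin{equation}\label{WZ}
\begin{split}
-\Delta Z_n&=U_n(\lambda m(x)-b_1u_n-c_1v_n),\\
-\Delta(Z_n-W_n)&=V_n(\lambda m(x)-b_2u_n-c_2v_n).
\end{split}
\end{equation}
The right-hand sides are uniformly bounded, so by (E2) we may assume
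that $W_n$ and $Z_n$ converge in $C^1(\overline\Omega)$. The
identities
\begin{equation}\label{root}
U_n-V_n=W_n,\qquad 1+U_n+V_n=\sqrt{(1-W_n)^2+4Z_n}
\end{equation}
show that $U_n$ and $V_n$ converge uniformly to some $U,V\ge0$.
Since $M_n\to0$, the right-hand sides of \eqref{WZ} converge in
$L^\infty(\Omega)$ to $\lambda mU$ and $\lambda mV$. By (E2), $W_n$
and $Z_n$ converge in $X$, and \eqref{UV} holds. The radicand in
\eqref{root} is at least $1$, so the chain rule shows that $U_n$ and
$V_n$ converge in $X$ as well. The last assertion is (E1) applied to
the superharmonic functions $(1+V)U$ and $(1+U)V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Along a subsequence, the same alternative of Theorem \ref{gap} holds
for all $n$. If $M_n\ge1/(2K)$, then Lemma \ref{large} gives (ii).
Otherwise $1/K\le\alpha_nM_n\le2A$, and Lemma \ref{small} gives a
limit $(U,V)\ne(0,0)$. Since
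$$
\|U_n-V_n\|_\infty\le K\alpha_nM_n^2\le\frac{4KA^2}{\alpha_n}\to0,
$$
we have $U=V$. Hence $U>0$ in $\Omega$, and \eqref{UV} reduces to
\eqref{LS1}. This is (i).
\end{proof}

\section{The resonant case}
When $\lambda$ is an eigenvalue, (E3) fails. We use instead Green's
formula: if $\phi,\psi\in X$ and $L\phi=0$, then
$\int_\Omega\phi\,L\psi=0$. By \eqref{weq}, this gives
\begin{equation}\label{orth}
\int_\Omega\phi\,Q(u_n,v_n)=0
\qquad\mbox{whenever}\ \phi\in X\ \mbox{and}\ L\phi=0.
\end{equation}
We also note a consequence of (E2). If $\phi_n\in X$,
$\|\phi_n\|_\infty\to1$ and $\|L\phi_n\|_\infty\to0$, then a
subsequence converges in $X$ to an eigenfunction of \eqref{ev}.

\begin{proof}[Proof of Theorem \ref{res}]
By Lemma \ref{large}, we may assume that $M_n\to0$.

We first show that $\alpha_nM_n$ is bounded. If not, we may assume
that $\alpha_nM_n\to\infty$. By \eqref{Mw} and \eqref{weq}, we have
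$\|w_n/M_n\|_\infty\to1$ and $\|L(w_n/M_n)\|_\infty\to0$. So a
subsequence of $w_n/M_n$ converges to an eigenfunction $\phi$.
By \eqref{torsion}, $u_nv_n/M_n^2\le A/(\alpha_nM_n)\to0$, and
\eqref{min} then gives $(u_n,v_n)/M_n\to(\phi_+,\phi_-)$ uniformly.
Dividing \eqref{orth} by $M_n^2$ and letting $n\to\infty$, we obtain
$\int_\Omega(b_1\phi_+^3+c_2\phi_-^3)=0$, which is impossible.

Lemma \ref{small} now gives a limit $(U,V)$. If $V\equiv0$, then
\eqref{zeq} and $u_n\le z_n$ give
$\|Lz_n\|_\infty/\|z_n\|_\infty\to0$. So a subsequence of
$z_n/\|z_n\|_\infty$ converges to a nonnegative eigenfunction.
This is impossible, because eigenfunctions for $\lambda_j$ with
$j\ge2$ change sign. Hence $V>0$, and likewise $U>0$.

Finally, $W:=U-V$ satisfies $LW=0$ by \eqref{UV}. We take $\phi=W$
in \eqref{orth}, multiply by $\alpha_n^2$ and let $n\to\infty$ to get
$$
0=\int_\Omega W\,Q(U,V)
=\int_\Omega(b_1U+c_2V)W^2+(b_1+c_1-b_2-c_2)\int_\Omega UVW.
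$$
The last term vanishes if $b_1+c_1=b_2+c_2$. It also vanishes if $m$
is constant, since $L[\,(1+V)U\,]=\lambda mUV$ and Green's formula
give $\int_\Omega mUVW=0$. In both cases $W\equiv0$.
\end{proof}

\end{document}
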